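# A topological modulus of local bifurcations of gradient systems with four parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study local bifurcations of gradient vector fields with four parameters, the setting of Thom's elementary catastrophes. We prove that generic bifurcations of this kind admit no finite, and no countable, classification under topological equivalence of families. This answers Thom's finiteness question in the negative, for equivalences that depend continuously on the parameters. The singularity responsible is a hyperbolic umbilic at which two of the three invariant lines of the quadratic part coalesce. It occurs persistently with four parameters. The angle between the two remaining lines, when it exceeds $\arctan 4$, is a topological invariant of the unfolding.

**Keywords:** Gradient systems, Catastrophe theory, Hyperbolic umbilic, Desingularization, Moduli.

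## 1. Introduction

This paper is about families of gradient systems

$$\dot z=X_\mu(z)=\operatorname{grad}_{g_\mu}V_\mu(z),\qquad z\in\mathbb R^n,\quad \mu\in\mathbb R^k, \tag{1.1}$$

where the potential $V_\mu$ and the Riemannian metric $g_\mu$ are $C^\infty$ in $(z,\mu)$. Such families are the basic models of catastrophe theory. They are also the layer equations of those slow-fast systems whose slow limit is a constrained differential equation.

For $k\le4$, the degenerate critical points of a generic family of potentials belong to a list of seven. Thom [19] proposed a corresponding classification of the bifurcations of the flow (1.1). The flow is known to need a longer list, and what remains of his proposal is the following question.

> Do the local bifurcations of generic gradient systems with four parameters fall into finitely many topological types?

We show that they do not (theorem 5.1 and corollary 5.1). In particular, the Euclidean gradients of the four-parameter families

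$$V=\tfrac13x^3+\alpha x^2y+\tfrac12xy^2+\tfrac{\gamma}{3}y^3+\tfrac{\sigma}{2}y^2+\nu x+\lambda y,\qquad \mu=(\nu,\lambda,\sigma,\alpha), \tag{1.2}$$

are pairwise inequivalent for $\gamma>2$, and the phenomenon survives perturbation.

**Remark 1.1.** We use the standard equivalence of families [1, 2, 14], in which the homeomorphism of the phase space depends continuously on the parameters. There is also a weaker, *fibrewise*, equivalence that asks for no such continuity. We do not decide the question for that notion.

Our setting is close to that of the treatment of constrained equations by Jardón-Kojakhmetov and Broer [8]. They take an elementary catastrophe as the potential, desingularize, reduce to a polynomial model, and determine which points can be joined by a jump. We study the layer equation, which they do not classify. Here the desingularization is a blow-up of the family in the sense of Dumortier and Roussarie [4], and the role of the jumps is played by limits of orbits that pass through the singularity.

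Three further ideas are borrowed. The hyperbolic umbilic was blown up, in a slow-fast setting, by Jardón-Kojakhmetov, Kuehn and Steinert [9], who observed that orbits fan out there. That limits of passage maps can make an equivalence rigid is known from saddle-nodes of diffeomorphisms (Newhouse, Palis and Takens [12]). The use of a ratio of eigenvalues as a modulus goes back to Palis [13].

Section 2 recalls earlier work, and section 3 explains the mechanism on the example (1.2). Section 4 contains the definitions and the desingularization. In section 5 we describe the geometry of the desingularized system, state the main theorem and prove it. The standard results that we use are collected in the appendices.

## 2. Elementary catastrophes and gradient bifurcations

Five of the seven elementary catastrophes occur with at most three parameters: the fold, the cusp, the swallowtail, and the hyperbolic and elliptic umbilics. They classify potentials up to changes of coordinates, which in general do not respect the metric.

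Guckenheimer [5] showed that a universal unfolding of a function need not induce a universal unfolding of its gradient. Shafer [16] described how the phase portrait at a degenerate critical point depends on the metric. Local bifurcations with three parameters were studied by Vegter [20] and Khesin [10, 11], and Khesin obtained a finite list under fibrewise equivalence. To our knowledge, the finiteness question for four parameters has remained open. See [1, 2] for its history.

There is also a global theory. On a closed manifold, stable families of gradients are dense for one parameter (Palis and Takens [14]) and for two (Dias Carneiro and Palis [2]). Takens [18] found moduli with eight parameters. For non-gradient fields on the sphere, Ilyashenko, Kudryashov and Schurov [7] found moduli with three parameters. Those moduli come from global configurations of orbits. The one found here belongs to the germ of a family at a single point.

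## 3. A motivating example

This section is an informal guide and is not used in the proofs.

At $\mu=0$, the gradient of (1.2) has an open sector of orbits that enter the origin and an open sector of orbits that leave it. For small $\mu$, orbits can pass from the first sector to the second in two ways.

If $\alpha=0$, the sectors are squeezed along the $x$-axis. In suitable coordinates the passage maps tend to affine maps, and every decreasing affine map arises. This forces an equivalence to be affine on both sectors.

If $\alpha>0$ and the other parameters are exponentially small, the squeezed sectors open up again at a small scale. The orbits are then scattered by a quadratic vector field. When they pass a saddle of that field, the limit map behaves like a power, and an affine equivalence must preserve the exponent.

Not every exponent occurs. For $\alpha=\lambda=0$, $\sigma=-1$ and $\nu=-R^2$, the quadratic field has a saddle at $(R,0)$ with exponent $(1-R)/(2R)$. When $R$ reaches $1/\sqrt{1+2\gamma^2}$, a new singular point appears and blocks the passage. The threshold exponent is

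$$\chi_\gamma=\frac{\sqrt{1+2\gamma^2}-1}{2}, \tag{3.1}$$

and this is the modulus. Note that $\chi_\gamma>1$ exactly when $\gamma>2$.

## 4. Local families of gradients

### 4.1. Definitions

**Definition 4.1 (Topological equivalence).** A *local family* is the germ of (1.1) at a point, taken to be the origin of $\mathbb R^n\times\mathbb R^k$. Local families $X$ and $\tilde X$ are *topologically equivalent* if there is a germ of a homeomorphism $H(z,\mu)=(h_\mu(z),\varphi(\mu))$, fixing the origin, such that $h_\mu$ maps oriented orbits of $X_\mu$ to oriented orbits of $\tilde X_{\varphi(\mu)}$.

**Definition 4.2 (Inflected umbilic).** A singular point of $\operatorname{grad}_gV$ is an *inflected umbilic of modulus* $\gamma>0$ if the following hold.

1. The Hessian of $V$ is negative semidefinite and has a two-dimensional kernel.
2. In some orthonormal coordinates on the kernel, the cubic part of $V$ is a positive multiple of $\frac13x^3+\frac12xy^2+\frac\gamma3y^3$.

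This cubic has exactly one real linear factor, so the point is a hyperbolic umbilic. Its gradient $Q=(x^2+\frac12y^2,\;xy+\gamma y^2)$ vanishes only at the origin and satisfies

$$\det(e,Q(e))=\tfrac12e_2^2\,(2\gamma e_1-e_2),\qquad e=(e_1,e_2). \tag{4.1}$$

Thus $Q$ has the double invariant line $y=0$ and the simple invariant line $y=2\gamma x$. The number $2\gamma$ is the tangent of the angle between them.

Let $X$ be a local family such that $X_0$ has an inflected umbilic at the origin. By appendix A, we may replace $X$ by the product of a planar gradient family with $\dot v=-v$, $v\in\mathbb R^{n-2}$. Until section 5.4 we work with the planar factor.

**Lemma 4.1 (Polynomial model).** *There are affine coordinates $z=(x,y)$, of class $C^1$ in $\mu$, in which $X_\mu$ is a positive multiple of*

$$\begin{aligned}\dot x&=f_1=\nu+x^2+2\alpha xy+\tfrac12y^2+R_1,\\ \dot y&=f_2=\lambda+\sigma y+\alpha x^2+xy+\gamma_\mu y^2+R_2.\end{aligned} \tag{4.2}$$

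*Here $\nu,\lambda,\sigma,\alpha$ are $C^1$ functions of $\mu$ that vanish at $0$, and $\gamma_\mu\to\gamma$ as $\mu\to0$. With*

$$\varepsilon=\max\{|\nu|^{1/2},|\lambda|^{1/2},|\sigma|\},$$

*we have $|R_i|\le C(|z|+\varepsilon)^3$ and $|D_zR_i|\le C(|z|+\varepsilon)^2$. There is a singular point of corank two near the origin if and only if $\varepsilon=0$.*

*Proof.* We choose the origin, and the angle of a frame orthonormal at that point, so that at the origin

$$V_{xx}=V_{xy}=0,\qquad V_{xyy}=\tfrac12V_{xxx}.$$

At $\mu=0$, and up to a positive factor, moving the origin by $(x,y)$ changes $(V_{xx},V_{xy})$ by $(2x,y)$ to first order. A rotation does not change these two quantities, and it changes $V_{xyy}-\frac12V_{xxx}$ at the rate $2\gamma\ne0$. So the implicit function theorem gives a unique solution for small $\mu$.

After subtracting a constant and dividing by a positive one, the potential is (1.2), with $\gamma_\mu$ in place of $\gamma$, plus $O(|z|^4)$. The metric is the identity plus $O(|z|)$. This gives (4.2) and the bounds. A singular point of corank two solves the three equations for a suitable angle, so by uniqueness it is the origin, and then $\varepsilon=0$. The converse is clear. ∎

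**Definition 4.3 (Generic unfolding).** The family is a *generic unfolding* if $\Theta=(\nu,\lambda,\sigma,\alpha):\mathbb R^k\to\mathbb R^4$ is a submersion at $0$.

In a generic unfolding we may prescribe the four coefficients freely, by using a local section of $\Theta$. We normalize $V_\mu(0)=0$ and fix a small neighborhood $U$ of the origin.

The substitution

$$(x,y,t,\sigma)\mapsto(-x,-y,-t,-\sigma) \tag{4.3}$$

preserves the form (4.2). We use it to transfer statements from incoming orbits to outgoing ones.

### 4.2. Desingularization

We use two charts.

**The rescaling chart.** Put $(x,y)=\varepsilon(\xi,\zeta)$ and divide the field by $\varepsilon$. Suppose that $\mu\to0$ and $(\nu/\varepsilon^2,\lambda/\varepsilon^2,\sigma/\varepsilon)\to\theta=(\bar\nu,\bar\lambda,\bar\sigma)$. Then $\theta\neq0$, and the rescaled field converges in $C^1$ on compact sets to

$$Z_\theta:\qquad \dot\xi=\bar\nu+\xi^2+\tfrac12\zeta^2,\qquad \dot\zeta=\bar\lambda+(\bar\sigma+\xi)\zeta+\gamma\zeta^2. \tag{4.4}$$

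This is the Euclidean gradient of a cubic polynomial $W_\theta$, the limit of $V_\mu/\varepsilon^3$.

**The directional chart.** For $x\ne0$, put $u=|x|$, $\ell=\log u$ and $w=y/x$. On both sides of the origin the orbits satisfy

$$\frac{dw}{d\ell}=\Phi_\mu(w)+E,\qquad \Phi_\mu(w)=\frac{\alpha+(\gamma_\mu-2\alpha)w^2-\frac12w^3}{1+2\alpha w+\frac12w^2}. \tag{4.5}$$

Fix $\eta\in(0,\gamma)$ so small that $|\Phi'_\mu|\le\frac14$ on $[-\eta,\eta]$ for small $\mu$. By lemma 4.1, there are constants $K_0,\delta_0$ such that, for $K_0\varepsilon\le u\le\delta_0$ and $|w|\le\eta$,

$$|E|+|\partial_wE|\le C(u+\varepsilon/u),$$

and $\Phi_\mu+E>0$ at $w=\pm\eta$. We may also assume that $U\subset\{u\le\delta_0\}$, and that $f_1\ge c|z|^2$, with $c>0$, on $U\cap\{|z|\ge K_0\varepsilon\}$.

We extend $\Phi_\mu$ and $E$ to $|w|>\eta$ by their values at $w=\pm\eta$. A solution of the extended equation represents an orbit as long as $|w|\le\eta$. We compare (4.5) with

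$$\frac{d\omega}{d\ell}=\Phi_\mu(\omega). \tag{4.6}$$

For $\varepsilon>0$, the *shadow* of a solution $w$ of (4.5) is the solution $\omega$ of (4.6) that agrees with it at $u=\sqrt\varepsilon$.

**Lemma 4.2 (Shadows).** *For $K_0\varepsilon\le u\le\delta_0$,*

$$|w-\omega|\le C(u+\varepsilon/u). \tag{4.7}$$

*If two solutions and their shadows stay in $[-\eta,\eta]$ between the levels $\sqrt\varepsilon$ and $u$, then at the level $u$*

$$w_1-w_2=(\omega_1-\omega_2)\,e^{O(u+\varepsilon/u)}. \tag{4.8}$$

*Proof.* Away from $u=\sqrt\varepsilon$, the bound on $E$ grows at exponential rate $1$ in $\ell$, in either direction. The Lipschitz constant of $\Phi_\mu$ is at most $\frac14$. So Gronwall's inequality gives (4.7).

The logarithmic derivative of $w_1-w_2$ is the mean of $\Phi_\mu'+\partial_wE$ over the interval between $w_1$ and $w_2$. That of $\omega_1-\omega_2$ is the corresponding mean of $\Phi'_\mu$. By (4.7) the two differ by $O(u+\varepsilon/u)$. Integration from $u=\sqrt\varepsilon$ gives (4.8). ∎

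There are two limiting cases. For $\mu=0$ we have $E=O(u)$. For $Z_\theta$, with $s=\log|\xi|$ and $w=\zeta/\xi$, we have $dw/ds=\Phi_0(w)+O(e^{-s})$. In these cases we let the matching level tend to $\ell=-\infty$ and to $s=+\infty$, respectively. The same argument gives a bijection between solutions and shadows, characterized by $w-\omega=O(u)$ or by $w-\omega=O(e^{-s})$, and it gives the analogue of (4.8).

Let $\Omega_\mu$ be the solution of (4.6) with $\Omega_\mu(0)=\eta$. Let $\Psi$ be the solution for $\mu=0$ with $\Psi(0)=-\eta$. For $\mu=0$, the positive solutions are the translates of $\Omega_0$, and they tend to $0$ at $-\infty$. The negative ones are the translates of $\Psi$. They tend to $0$ at $+\infty$, like $-1/(\gamma s)$, and to $-\infty$ at $-\infty$.

**The two sectors.** By (4.1), the polar blow-up of $X_0$ has two hyperbolic saddles on $y=2\gamma x$ and two saddle-nodes on $y=0$. Hence the origin has one attracting sector, one repelling sector and two hyperbolic sectors [3].

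Let $\mathcal A\subset\{x<0\}$ be the interior of the attracting sector and $\mathcal B\subset\{x>0\}$ the interior of the repelling one. They consist of the orbits with positive shadow. Writing the shadow as $\Omega_0(\ell-\tau)$ defines a function $\tau$ on $\mathcal A$ and on $\mathcal B$. It identifies the space of orbits of each sector homeomorphically with $\mathbb R$. We write $a$ for its values on $\mathcal A$ and $b$ for its values on $\mathcal B$.

**Lemma 4.3.**

1. *For each neighborhood $U'$ of the origin there is a neighborhood $U''$ such that, for small $\mu$, every orbit arc in $U$ with both ends in $U''$ lies in $U'$.*
2. *There is $K_1\ge K_0$ with the following property. For small $\mu$ and small $u>0$ with $u\ge K_1\varepsilon$, the forward orbit of $(-u,\eta u)$ enters the region $\{x\ge K_0\varepsilon,\ y>\eta x\}$ at distance $O(u)$ from the origin. It remains in that region as long as it remains in $U$.*

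*Proof.* (1) The origin is an isolated zero of $X_0$. So $V_\mu$ increases by a definite amount along any arc that crosses a fixed annulus around it.

(2) After rescaling by $u$, the field is close to $Q$ if $K_1$ is large. By (4.1), the $Q$-orbit of $(-1,\eta)$ turns clockwise towards the ray $y=2\gamma x$, $x>0$. It therefore enters $\{x>0,\ y>\eta x\}$ in finite time. The region in the statement is forward invariant because $f_1>0$ there and $\Phi_\mu+E>0$ at $w=\eta$. ∎

## 5. A modulus of generic gradient families with four parameters

### 5.1. Geometry of the rescaled system

In this subsection we omit the bars and write $\theta=(\nu,\lambda,\sigma)\neq0$. The field $Z_\theta$ has at most four zeros.

Let $c_a^-$ be the orbit of $Z_\theta$ that comes from $\xi=-\infty$ with shadow $\Psi(s-a)$. Let $c_b^+$ be the orbit that goes to $\xi=+\infty$ with shadow $\Psi(s-b)$. Let $c_*^-$ and $c_*^+$ be the corresponding orbits with shadow $0$. By the analogue of (4.8), $a$ and $b$ are locally bi-Lipschitz coordinates on transversals. We need the following facts.

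* We have $\zeta>0$ near the beginning of $c_a^-$ and $\zeta<0$ near the end of $c_b^+$. Lying on one of the $c_a^-$, or on one of the $c_b^+$, is an open condition on the point and on $\theta$.
* A bounded forward orbit converges to a zero. Along an unbounded one, $W_\theta\to+\infty$. By (4.1) and the Poincaré compactification [3], an unbounded forward orbit either tends to infinity in the direction $(1,2\gamma)$, or is $c_*^+$, or is some $c_b^+$. The symmetric statements hold backward in time.

**Lemma 5.1.** *On $c_*^-$ the coordinate $\zeta$ has the sign of $\lambda$, and on $c_*^+$ it has the opposite sign. If $\lambda=0$, both orbits lie on the $\xi$-axis.*

*Proof.* Near the beginning of $c_*^-$ we have $w=O(1/|\xi|)$, so $\zeta$ is bounded. Along this orbit $d\zeta/d\xi=\lambda/\dot\xi+P(\xi)\zeta$, with $P=1/\xi+O(\xi^{-2})$. Nonzero solutions of the homogeneous equation are unbounded as $\xi\to-\infty$. So variation of constants expresses $\zeta$ as $\lambda$ times a positive integral. The sign persists because $\dot\zeta=\lambda$ on the axis. For $c_*^+$, use (4.3). ∎

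**Lemma 5.2.** *Let $z_1,z_2$ be zeros of $Z_\theta$ whose Hessians satisfy $H_1\le0\le H_2$. Then $W_\theta(z_1)>W_\theta(z_2)$.*

*Proof.* A zero with vanishing Hessian exists only for $\theta=0$, so $e=z_2-z_1\ne0$. We have $Z_\theta(z_1+te)=tH_1e+t^2Q(e)$, and hence $H_1e=-Q(e)\ne0$. Since $H_1\le0$, it follows that $\langle e,H_1e\rangle<0$. Therefore

$$W_\theta(z_2)-W_\theta(z_1)=\int_0^1t(1-t)\langle e,H_1e\rangle\,dt<0. \qquad∎$$

We call an orbit *crossing* if it equals both some $c_a^-$ and some $c_b^+$. The *exponent* of a saddle with eigenvalues $\Lambda_-<0<\Lambda_+$ is $|\Lambda_-|/\Lambda_+$.

**Lemma 5.3 (The gap).** *Suppose that $Z_\theta$ has a crossing orbit. Then it has no zero, or a single saddle-node, or one saddle and one node. In the last case, the exponent of the saddle is greater than $\chi_\gamma$ or less than $1/\chi_\gamma$.*

*Proof.* A crossing orbit goes from $\zeta>0$ to $\zeta<0$, so $\lambda<0$. Put

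$$Y=\gamma\zeta,\qquad \rho=\frac1{2\gamma^2},\qquad m=-\gamma\lambda>0.$$

The zeros are the points of the hyperbola $\xi=m/Y-Y-\sigma$ at which

$$F(Y):=(m/Y-Y-\sigma)^2+\rho Y^2=-\nu.$$

We call $Y>0$ and $Y<0$ the upper and lower branches. At a zero, the Hessian satisfies

$$H=\begin{pmatrix}2\xi&\zeta\\ \zeta&Y+m/Y\end{pmatrix},\qquad \det H=2\xi(Y+m/Y)-2\rho Y^2=-YF'(Y). \tag{5.1}$$

Moreover,

$$\tfrac12Y^3F'(Y)=(1+\rho)Y^4+\sigma Y^3+\sigma mY-m^2.$$

By Descartes' rule, this polynomial has exactly one root of each sign, and both are simple. Also, $F\to\infty$ at both ends of each branch, and $H\neq0$. So each branch carries no zero, one saddle-node, or a saddle and a node.

*Only one branch carries zeros.* Suppose both do. Choose zeros $z_1=(\xi_1,\zeta_1)$ on the lower branch and $z_2=(\xi_2,\zeta_2)$ on the upper one, both with $\det H\le0$. By (5.1), $\zeta_1<2\gamma\xi_1$ and $\zeta_2>2\gamma\xi_2$. Thus $e=z_2-z_1$ has $e_2>0$ and $e_2>2\gamma e_1$.

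Consider the curve formed by the vertical ray below $z_1$, the segment $[z_1,z_2]$, and the vertical ray above $z_2$. A crossing orbit must pass from the left of this curve to its right. On the segment, $Z_\theta(z_1+te)=-t(1-t)Q(e)$, which points to the left by (4.1). So the orbit meets one of the two rays.

The quadrant $\{\xi\ge\xi_2,\ \zeta\ge\zeta_2\}$ is forward invariant, since on its sides

$$\dot\xi=\tfrac12(\zeta^2-\zeta_2^2)\ge0,\qquad \dot\zeta=\zeta_2(\xi-\xi_2)\ge0,$$

respectively. An orbit that meets the upper ray therefore ends in $\zeta>0$. In the same way, an orbit that meets the lower ray begins in $\zeta<0$. Neither is crossing.

*The exponent.* The symmetry (4.3) exchanges the branches and inverts the exponent. So we may assume that the saddle is on the lower branch, at $(\xi,Y)=(\xi_0,-p)$ with $p>0$. Put $q=m/p$. The hyperbola is then

$$\xi=\xi_0-\frac{(Y-q)(Y+p)}{Y}.$$

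The upper branch has no zero, so $F(Y)>-\nu=\xi_0^2+\rho p^2$ for all $Y>0$. For $Y>q$, this inequality is equivalent to

$$2\xi_0<\frac{(Y-q)(Y+p)}{Y}+\rho\,\frac{Y(Y-p)}{Y-q}.$$

Take $Y=(1+R_*)q$, where $R_*=(1+2\gamma^2)^{-1/2}$. Since $\rho=R_*^2/(1-R_*^2)$ and $1/\chi_\gamma=2R_*/(1-R_*)$, we get

$$2\xi_0<q/\chi_\gamma-2\rho p. \tag{5.2}$$

The lower right entry of $H$ is $-(p+q)$, so $|\Lambda_-|\ge p+q$. The characteristic equation reads $(\Lambda_+-2\xi_0)(\Lambda_++p+q)=2\rho p^2$. Together with (5.2), it gives

$$\Lambda_+<2\xi_0+2\rho p<q/\chi_\gamma<|\Lambda_-|/\chi_\gamma. \qquad∎$$

**Lemma 5.4 (The bound is sharp).** *For suitable $\theta$, the field $Z_\theta$ has a saddle with a stable separatrix $c_{a_0}^-$, an unstable separatrix $c_{b_0}^+$, and exponent arbitrarily close to $\chi_\gamma$.*

*Proof.* Start with $\theta=(-R^2,0,-1)$, where $0<R<R_*$. The axis is invariant. A zero off the axis would satisfy $(1-Y)^2+\rho Y^2=R^2$, but the minimum of the left side is $R_*^2$. So the only zeros are the sink $(-R,0)$ and the saddle $(R,0)$. The exponent of the saddle is $(1-R)/(2R)$, which tends to $\chi_\gamma$ as $R\to R_*$.

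The upper stable separatrix lies in $\zeta>0$ and is unbounded backward. It does not come from the direction $(-1,-2\gamma)$, and it is not $c_*^-$, which lies on the axis. Hence it is one of the $c_a^-$.

Now make $\lambda$ slightly negative. The last property persists, and the saddle moves into the forward invariant half-plane $\zeta<0$. Its right unstable separatrix still enters $\xi>R$, where $\dot\xi>0$, so it is unbounded. It does not go in the direction $(1,2\gamma)$, and it is not $c_*^+$ by lemma 5.1. Hence it is one of the $c_b^+$. ∎

### 5.2. Main theorem

**Theorem 5.1.** *Let $n\ge2$ and $k\ge4$. Let $X$ and $\tilde X$ be generic $k$-parameter unfoldings of inflected umbilics in $\mathbb R^n$, with moduli $\gamma,\tilde\gamma>2$. If $X$ and $\tilde X$ are topologically equivalent, then $\gamma=\tilde\gamma$.*

For the next statement, consider gradient families on a closed ball in $\mathbb R^n\times\mathbb R^k$, with the $C^\infty$ topology on the pairs $(g,V)$. A list of local families *covers* a family if the germ of that family at each interior singular point is equivalent to a member of the list. A family is *locally stable* at a point if every sufficiently close family has an equivalent germ at some point of a prescribed neighborhood.

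**Corollary 5.1.** *For $n\ge2$ and $k\ge4$, there is a nonempty open set $\mathcal U$ of gradient families with the following properties.*

1. *A finite list covers only a nowhere dense subset of $\mathcal U$, and a countable list covers only a meagre subset.*
2. *If $k=4$, every family in $\mathcal U$ has a point at which it is not locally stable.*

*The same holds if the metric is fixed to be Euclidean and only the potential varies.*

### 5.3. Passages through the umbilic

**Definition 5.1 (Linked pair).** Let $\mu_j\to0$. A pair $(a,b)\in\mathbb R^2$ is *linked along* $(\mu_j)$ if, for large $j$, there are arcs of $X_{\mu_j}$-orbits in $U$ running from $z_j$ to $z_j'$, where

$$z_j\to z\in\mathcal A,\quad z_j'\to z'\in\mathcal B,\qquad \tau(z)=a,\quad \tau(z')=b.$$

The duration of these arcs tends to infinity. So we may slide $z$ and $z'$ along their orbits, and take them as close to the origin as we like. By lemma 4.3(1), the notion does not depend on $U$.

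We write $\varepsilon_j$, $\Omega_j$, $\Phi_j$ for the objects attached to $\mu_j$. After passing to a subsequence, either $\varepsilon_j=0$ for all $j$, or $\varepsilon_j>0$ for all $j$ and the rescaled fields converge to some $Z_\theta$.

In the second case, consider the functions $s\mapsto\Omega_j(\log\varepsilon_j+s)$. Each $\Omega_j$ is increasing, and $\Omega_j\to\Omega_0$ on compact sets, so any limit of these functions is nonpositive. A finite limit solves (4.6) with $\mu=0$. After a further extraction, the sequence is therefore of one of three kinds:

* *narrow*, if the limit is $0$;
* *wide*, if the limit is $\Psi(s-\tau_0)$ for some $\tau_0\in\mathbb R$;
* *void*, if the limit is $-\infty$.

We also call the sequence void when $\varepsilon_j=0$.

**Lemma 5.5.** *Let $\varepsilon_j>0$ and $z_j\to z\in\mathcal A$, with $\tau(z)=a$. The shadow of the orbit of $z_j$ is $\Omega_j(\ell-a_j)$, where $a_j\to a$. The rescaled orbits converge to $c_*^-$ if the sequence is narrow, and to $c^-_{a+\tau_0}$ if it is wide. The same holds for $\mathcal B$, with $c_*^+$ and $c^+_{b+\tau_0}$.*

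*Proof.* Let $w_j$ and $w$ be the solutions of (4.5) determined by the orbits of $z_j$ and $z$ near the origin. Then $w_j\to w$ on compact intervals of $\ell$. By (4.7), every limit of the shadows differs from $w$ by $O(u)$, so it equals $\Omega_0(\ell-a)$. Since this solution is positive, the shadows are translates of $\Omega_j$ for large $j$, and the translations converge to $a$.

In the narrow and wide cases, (4.7) and the monotonicity of $\Omega_j$ give $|w_j|<\eta$ for $K\varepsilon_j\le u\le\delta$, with $K$ large and $\delta$ small. So $w_j$ represents the orbit on that range. By (4.7) again, every limit of $w_j(\log\varepsilon_j+s)$ is within $O(e^{-s})$ of $0$, or of $\Psi(s-a-\tau_0)$, respectively. This determines the limit. ∎

**Proposition 5.1 (Possible passages).**

1. *Along a void sequence, no pair is linked. Along a wide sequence, both coordinates of the linked pairs are bounded above.*
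2. *Along a narrow sequence, the linked pairs lie on a straight line.*
3. *Along a wide sequence, every linked pair satisfies $c^-_{a+\tau_0}=c^+_{b+\tau_0}$, unless $a$ or $b$ belongs to a certain finite set.*

*Proof of (1).* Suppose that the sequence is void with $\varepsilon_j>0$, or that it is wide and $a$ is large. By (4.7) and lemma 5.5, $w_j<-\eta$ at $u=K_1\varepsilon_j$ for large $j$. So the orbit passes through a point $(-u_j,\eta u_j)$ with $u_j\ge K_1\varepsilon_j$ and $u_j\to0$. If $\varepsilon_j=0$, the orbit either does the same or converges to the origin.

By lemma 4.3(2), an orbit through such a point is subsequently confined to $y>\eta x$. But the points of an orbit of $\mathcal B$ close to the origin satisfy $y<\eta x$. So there is no link. The bound on $b$ follows from (4.3).

*Proof of (2).* Put $m_j=\Omega_j'(\log\varepsilon_j)>0$. We have $\Omega_j''=\Phi_j'(\Omega_j)\,\Omega_j'$. On intervals of bounded length around $\log\varepsilon_j$, we have $\Phi_j'(\Omega_j)\to0$, and hence $\Omega_j'/m_j\to1$.

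Let $\Delta_j(\xi)$ be the difference in $\zeta$ between two rescaled orbits. For two incoming orbits with coordinates $a_j,a_j'$, and for two outgoing orbits with coordinates $b_j,b_j'$, formula (4.8) gives respectively

$$\begin{aligned}\Delta_j(-K)&=m_jK(a_j-a_j')\,e^{O(1/K)+o(1)},\\ \Delta_j(K)&=-m_jK(b_j-b_j')\,e^{O(1/K)+o(1)}.\end{aligned} \tag{5.3}$$

Here $K$ is large and fixed, and $j\to\infty$.

Assume that some pair is linked. We first show that $\bar\lambda=0$. The rescaled linking arcs from $\xi=-K$ to $\xi=K$ are uniformly bounded. Indeed, the rescaled potential has bounded increment along them, and its gradient has length at least $1$ outside a fixed disc. If $\bar\lambda\neq0$, lemmas 5.1 and 5.5 show that along these arcs $\zeta$ changes from the sign of $\bar\lambda$ to the opposite sign. This is impossible, because $\dot\zeta=\bar\lambda+o(1)$ on bounded parts of the axis.

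So $\bar\lambda=0$, and the rescaled orbits follow the axis. Where $\bar\nu+\xi^2>0$, the variational equation along the axis is

$$\frac{d\Delta}{d\xi}=\frac{\bar\sigma+\xi}{\bar\nu+\xi^2}\,\Delta. \tag{5.4}$$

There are three cases.

*Case $\bar\nu>0$.* Put $\kappa=\exp(\pi\bar\sigma/\sqrt{\bar\nu})$. Integrate (5.4) from $\mp K$ to $0$, use (5.3), and let first $j\to\infty$ and then $K\to\infty$. We obtain

$$\frac{\Delta_j(0)}{m_j}\to\begin{cases}\sqrt{\kappa\bar\nu}\;(a-a')&\text{for incoming orbits},\\[2pt] -\sqrt{\bar\nu/\kappa}\;(b-b')&\text{for outgoing orbits}.\end{cases} \tag{5.5}$$

For large $j$ we have $f_1>0$ throughout $U$, so a linking arc meets $x=0$ exactly once. Hence any two linked pairs satisfy

$$b-b'=-\kappa(a-a').$$

*Case $\bar\nu<0$.* By (4.3) we may assume $\bar\sigma\le0$. Then $c_*^-$ converges to the hyperbolic sink $(-\sqrt{-\bar\nu},0)$. The incoming orbits are trapped near it, so this case does not occur.

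*Case $\bar\nu=0$.* By (4.3) we may assume $\bar\sigma=-1$. Fix a small $r>0$ and consider the square $|\xi|,|\zeta|\le r$. For large $j$, the rescaled field $Z_j$ has the following properties:

* it points inward on the horizontal sides;
* $\dot\xi\ge r^2/2$ on the vertical sides;
* $\dot\xi\le2r^2$ and $\operatorname{div}Z_j\le-\frac12$ throughout the square.

Also, $f_1>0$ on the lines $x=\pm r\varepsilon_j$ in $U$, so each of them is crossed only once. Thus two linking arcs enter the square on the left and leave it on the right.

The field $e^{\xi/(4r^2)}Z_j$ has nonpositive divergence in the square. The divergence theorem, applied to the region between the two arcs, gives

$$|\Delta_j(r)|\le4e^{-1/(2r)}|\Delta_j(-r)|.$$

By (5.4), the two intervals $r\le|\xi|\le K$ together contribute a factor of at most $1+o(1)$, because the odd part of the coefficient cancels and the even part is negative. Since $r$ is arbitrary, (5.3) gives $b=b'$. The linked pairs therefore lie on a horizontal line, or on a vertical line if $\bar\sigma=1$.

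*Proof of (3).* Write $c^-=c^-_{a+\tau_0}$ and $c^+=c^+_{b+\tau_0}$. A linking orbit meets each level of the potential at most once. So, by lemma 5.5, $c^-=c^+$ whenever $W_\theta$ takes a common value on these two orbits.

Otherwise $c^-$ converges to a zero $z_1$, $c^+$ comes from a zero $z_2$, and $W_\theta(z_1)\le W_\theta(z_2)$. By lemma 5.2, either $z_1$ has a positive eigenvalue or $z_2$ has a negative one. A zero with a positive eigenvalue attracts at most two orbits, and a zero with a negative eigenvalue emits at most two. This leaves finitely many values of $a$ or of $b$. ∎

**Proposition 5.2 (Realized passages).** *Let $X$ be a generic unfolding.*

1. *For all $\kappa>0$ and $d\in\mathbb R$, there is a sequence along which every pair $(a,d-\kappa a)$ is linked.*
2. *For each $\theta$ with $\max\{|\bar\nu|^{1/2},|\bar\lambda|^{1/2},|\bar\sigma|\}=1$, there is a sequence along which every pair $(a,b)$ with $c_a^-=c_b^+$ is linked.*

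*Proof.* Both parts use the following observation. Given $b$ and $t>0$, take the points of $\mathcal B$ with $\tau=b\pm t$ on a section $x=\delta$, and follow their $X_{\mu_j}$-orbits backward. Suppose that, for every $t$ and all large $j$, the forward orbit of a point $z\in\mathcal A$ passes between these two orbits, at a place from which $f_1>0$ between them up to $x=\delta$. Then it meets $x=\delta$ between the two points. Hence $(\tau(z),b)$ is linked.

(1) Take $\alpha=0$, $\nu=\nu_j\downarrow0$, $\sigma=\pi^{-1}\sqrt{\nu_j}\log\kappa$ and $\lambda\in[-\nu_j,\nu_j]$. Since $\Phi_\mu(0)=0$, we have $\Omega_\mu>0$, so all such sequences are narrow. In $U$ we have $f_1>0$, and the slope $f_2/f_1$ is uniformly bounded.

Fix points close to the origin with $a=0$ and with $b=d$. The forward orbit of the first and the backward orbit of the second reach $x=0$, at heights that depend continuously on $\lambda$. By lemmas 5.1 and 5.5, for large $j$ the difference of these heights is positive at $\lambda=\nu_j$ and negative at $\lambda=-\nu_j$. Choose $\lambda_j$ where it vanishes.

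Then $(0,d)$ is linked. The proof of proposition 5.1(2) shows that $\bar\lambda=0$, so (5.5) holds. By (5.5), the orbit with coordinate $a$ meets $x=0$ between the outgoing orbits with coordinates $d-\kappa a\pm t$, for large $j$. The observation applies.

(2) Take $(\nu,\lambda,\sigma)=(\varepsilon^2\bar\nu,\varepsilon^2\bar\lambda,\varepsilon\bar\sigma)$ and $\alpha>0$. For fixed $\varepsilon$ and small enough $\alpha$, we have $\Omega_\mu(\log\varepsilon)>0$. For fixed $\alpha$, the function $\Phi_\mu$ has a positive lower bound, so $\Omega_\mu(\log\varepsilon)\to-\infty$ as $\varepsilon\to0$.

The intermediate value theorem gives $\mu_j\to0$ with $\Omega_j(\log\varepsilon_j)=-\eta$. This sequence is wide, with $\tau_0=0$. Suppose that $c_a^-=c_b^+$. On a section $\xi=K$ with $K$ large, this orbit lies between $c^+_{b-t}$ and $c^+_{b+t}$. By lemma 5.5, the observation applies again. ∎

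### 5.4. Proof of the main result

We now restore the factor $\dot v=-v$. Let $H=(h_\mu,\varphi)$ be an equivalence between $X$ and $\tilde X$. The proof has three steps:

1. $H$ acts on the two sectors by affine maps.
2. $H$ therefore preserves the exponents of limit passages.
3. These exponents determine $\gamma$.

**Step 1.** Near the origin, the interior of the stable set of $X_0$ is $\mathcal A\times\mathbb R^{n-2}$. The points at which the unstable set is a surface without boundary form $\mathcal B\times\{0\}$. These germs are well defined by lemma 4.3(1), and $h_0$ maps them to the corresponding germs for $\tilde X_0$.

In particular, $h_0$ induces a homeomorphism $h_+:\mathbb R\to\mathbb R$ of the coordinate $b$. For a point $P=(z,v)$ of $\mathcal A\times\mathbb R^{n-2}$ near the origin, put $\tau(P)=\tau(z)$ and $A(P)=\tilde\tau(h_0(P))$. Both functions take all real values.

The duration of a linking arc tends to infinity, so its $v$-component at the end tends to zero. Hence $(\tau(P),b)$ is linked exactly when there are orbit arcs of the product system whose ends converge to $P$ and to a point of $\mathcal B\times\{0\}$ with coordinate $b$. This property is preserved by $H$ and by $H^{-1}$. Thus

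$$(\tau(P),b)\text{ is linked along }(\mu_j)\iff(A(P),h_+(b))\text{ is linked along }(\varphi(\mu_j)). \tag{5.6}$$

Fix $\kappa>0$ and $d\in\mathbb R$, and take the sequence of proposition 5.2(1). All the pairs $\big(A(P),\,h_+(d-\kappa\tau(P))\big)$ are linked along $(\varphi(\mu_j))$, and each of their coordinates takes every real value. By proposition 5.1(1), no subsequence is wide or void. By proposition 5.1(2), the pairs lie on a line, and this line is neither horizontal nor vertical.

It follows that $A=h_-\circ\tau$ for a homeomorphism $h_-$ of $\mathbb R$, and that

$$h_+(d-\kappa a)=\tilde d-\tilde\kappa\,h_-(a)\qquad\text{for all }a, \tag{5.7}$$

where $\tilde d$ and $\tilde\kappa\neq0$ depend on $\kappa$ and $d$. Evaluating at $a=-1,0,1$, we find that the ratio

$$\frac{h_+(d+\kappa)-h_+(d)}{h_+(d)-h_+(d-\kappa)}$$

is a constant $\beta>0$, independent of $d$ and $\kappa$. So the increments of $h_+$ over consecutive intervals of equal length form a geometric progression of ratio $\beta$. Doubling the length gives $\beta^2=\beta$, so $\beta=1$. Thus $h_+$ preserves midpoints and is affine. By (5.7), so is $h_-$.

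**Step 2.** Let $\mathcal E(X)$ be the set of numbers $\chi\in(0,\infty)$ for which there exist:

* a sequence $\mu_j\to0$;
* an open interval with a finite endpoint $a_0$;
* a continuous, strictly monotone function $T$ on this interval, with a finite limit $b_0$ at $a_0$;

such that all pairs $(a,T(a))$ are linked along $(\mu_j)$ and

$$\lim_{a\to a_0}\frac{\log|T(a)-b_0|}{\log|a-a_0|}=\chi.$$

Since $h_\pm$ are affine, (5.6) gives $\mathcal E(X)=\mathcal E(\tilde X)$.

**Step 3.** We claim that, for $\gamma>2$,

$$\inf\big(\mathcal E(X)\cap(1,\infty)\big)=\chi_\gamma. \tag{5.8}$$

Let $\chi>1$ belong to $\mathcal E(X)$, and pass to a subsequence of one of the three kinds. It is not void. It is not narrow, since $T$ would then be affine and $\chi=1$. So it is wide, and after translating $a$ and $b$ we may take $\tau_0=0$. By proposition 5.1(3), $c_a^-=c^+_{T(a)}$ for all $a$ close to $a_0$ in the interval. In particular, $Z_\theta$ has crossing orbits.

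Suppose that $W_\theta$ took a common value on $c^-_{a_0}$ and $c^+_{b_0}$. By continuity these two orbits would coincide. Then $T$ would be bi-Lipschitz near $a_0$, and $\chi=1$.

So $c^-_{a_0}$ ends at a zero and $c^+_{b_0}$ begins at a zero. Neither zero is a node, because both orbits are limits of crossing orbits. By lemma 5.3 they are the same point, a saddle or a saddle-node, and the crossing orbits pass through one of its hyperbolic sectors.

By appendix B, a saddle-node would give the limit $0$ or $\infty$. Hence the point is a saddle of exponent $\chi$. Since $\chi>1>1/\chi_\gamma$, lemma 5.3 gives $\chi>\chi_\gamma$.

Conversely, take $\theta$ as in lemma 5.4. On one side of $c^-_{a_0}$, nearby orbits pass the saddle and then follow $c^+_{b_0}$, so they are crossing. By proposition 5.2(2) and appendix B, the exponent of this saddle belongs to $\mathcal E(X)$. It can be taken arbitrarily close to $\chi_\gamma>1$. This proves (5.8).

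Steps 2 and 3 give $\chi_\gamma=\chi_{\tilde\gamma}$. By (3.1), $\gamma=\tilde\gamma$. ∎

**Remark 5.1.** The proof uses the continuity of $H$ and $H^{-1}$ only at the points of the fibre $\mu=0$. So $\gamma$ is also an invariant of fibrewise equivalences that are continuous, together with their inverses, at those points.

*Proof of corollary 5.1.* Take the Euclidean family (1.2) with some $\gamma>2$, and add $-\frac12|v|^2$ to the potential. Let any further parameters act trivially. Let $\mathcal U$ be a small neighborhood of this family.

For $X\in\mathcal U$, appendix A and the proof of lemma 4.1 provide a map $\Theta$ that is $C^1$-close to $(\mu_1,\dots,\mu_4)$. On the plane $\mu_5=\dots=\mu_k=0$, it has a unique zero near the origin. There $X$ is a generic unfolding of an inflected umbilic, whose modulus $\gamma(X)>2$ depends continuously on $X$.

Adding a small multiple of $y^3$ to the potential, in the coordinates of definition 4.2, preserves this umbilic and changes its modulus. So the level sets of $\gamma(X)$ are closed and nowhere dense. By theorem 5.1, each member of a list accounts for at most one value of $\gamma(X)$. This proves (1).

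For (2), let $k=4$. We must check that no other nearby point of a perturbed family can carry an equivalent germ. Call a singular point *thin* if exactly one orbit leaves it and its local stable set has empty interior. This is a topological property.

A singular point of corank at most one is not thin. If it has a positive eigenvalue, at least two orbits leave it. Otherwise, if exactly one orbit leaves it, it is a topological saddle-node whose stable set has interior. Here we use that the nearby singular points are isolated, since the umbilic has finite multiplicity.

By lemma 4.1, the remaining singular points form the curve $\varepsilon=0$, parametrized by $\alpha$. For $\alpha>0$, the function $\Phi_\mu$ has no zero near $w=0$. The polar blow-up then has only two singular points, both saddles, and the point is thin. For $\alpha\le0$ there is an open attracting sector, and the point is not thin.

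So the inflected umbilic is the only point near the origin that is a limit of thin points without being thin. An equivalent germ of a nearby family must therefore sit at the inflected umbilic of that family. By theorem 5.1 this is impossible once $\gamma(X)$ has been changed.

All the perturbations used affect only the potential, which gives the last assertion. ∎

## Appendix A. Center manifold reduction

**Theorem A.1** ([17]; see also [1, 6]). *Suppose that $DX_0(0)$ has a two-dimensional kernel and $n-2$ negative eigenvalues, and let $r<\infty$. Then there are locally invariant surfaces $S_\mu$, of class $C^r$ jointly in the point and in $\mu$, with $S_0$ tangent to the kernel. The local family $X$ is topologically equivalent to the product of $X_\mu|S_\mu$ with $\dot v=-v$. The surfaces persist under small perturbations of the family, and vary continuously in the $C^r$ topology.*

We take $r=6$. Since $X_\mu$ is tangent to $S_\mu$, its restriction is the gradient of $V_\mu|S_\mu$ for the induced metric. The cubic part of $V_0|S_0$ is the cubic part of $V_0$ on the kernel.

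## Appendix B. Passage near a saddle or a saddle-node

**Lemma B.1** (see [15]). *Let a smooth planar field have an isolated zero with eigenvalues $\Lambda_-\le0\le\Lambda_+$, not both zero. Let $D$ be the transition map of a hyperbolic sector, written in terms of the distances to its two separatrices. Then*

$$\lim_{t\downarrow0}\frac{\log D(t)}{\log t}=\frac{|\Lambda_-|}{\Lambda_+}\in[0,\infty].$$

*Proof.* Straighten the two separatrices. The field becomes $\dot x=x(\Lambda_++o(1))$, $\dot y=y(\Lambda_-+o(1))$. The passage time $L$ tends to infinity, and all but a bounded part of it is spent in any given neighborhood of the zero. So $\log t=-(\Lambda_++o(1))L$ and $\log D(t)=-(|\Lambda_-|+o(1))L$. Both logarithms are negative, and the result follows. ∎
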